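\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\ct}[1]{\llbracket #1\rrbracket}
\newcommand{\CC}{\mathbb C}
\newcommand{\brac}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\title{Laurent polynomials, Eulerian numbers, and Rouch\'e's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Erman, Smith, and V\'arilly-Alvarado identifies the Eulerian
number $\brac{m+n-1}{m-1}$ as the expected number of Laurent polynomials
$z^{-m}+\cdots+z^n$ for which the first $m+n-1$ powers have no constant term.
Earlier proofs use the Chow ring of a toric variety, or Bernstein's theorem and
the volume of a hypersimplex. We give an elementary proof. The equations are
deformed to a system that is solved by factoring one monomial at a time, and
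the exponents of these monomials count the ways to insert a new largest letter
into a permutation. The same argument applies to sparse Laurent polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ and $n$ be positive integers, put $N=m+n$, and consider complex Laurent
polynomials $f(z)=a_{-m}z^{-m}+\cdots+a_nz^n$. We call $f$ \emph{doubly monic}
if $a_{-m}=a_n=1$, and \emph{two-sided} if it has terms of both negative and
positive degree. Write $\ct{f^k}$ for the constant term of $f^k$. Duistermaat
and van der Kallen \cite{DK} showed that a two-sided $f$ has $\ct{f^k}\neq0$
for some $k\geq1$. A conjecture arising from a question of Sturmfels
\cite{Sturmfels} (see \cite[Conjecture~1]{ESV}) says that for doubly monic $f$
one can take $k\leq N$. Erman, Smith, and V\'arilly-Alvarado counted the
polynomials for which no smaller $k$ works.

\begin{thm}[\cite{ESV}]\label{thm-main}
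Among doubly monic $f$, the equations $\ct{f^k}=0$ for $1\leq k\leq N-1$ have
expected number of solutions $E=\brac{N-1}{m-1}$.
\end{thm}

Here the Eulerian number $E$ counts the permutations of $N-1$ letters having
$m-1$ descents. Let us make the word ``expected'' precise. Since
$\ct{f^1}=a_0$, we set $a_0=0$ from now on. A \emph{system} is a tuple
$g=(g_2,\dots,g_{N-1})$ in which $g_k$ is a linear combination of the monomials
of $\ct{f^k}$, that is, of the products $a_{l_1}\cdots a_{l_k}$ with
$l_1+\cdots+l_k=0$. The set of common zeros of the $g_k$ is preserved by the
\emph{rescalings} $f(z)\mapsto\lambda f(\xi z)$ with
$\lambda,\xi\in\CC^\times$. A \emph{solution} of $g$ is a doubly monic zero.
Solutions are thus defined by $N-2$ equations in $N-2$ unknowns, and we always
count them with multiplicity. A two-sided zero with $a_{-m}a_n=0$ is a
\emph{zero at infinity}, and $g$ is \emph{nondegenerate} if it has none. We
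will prove Theorem~\ref{thm-main} in the following form.

\begin{thm}\label{thm-precise}
A generic system is nondegenerate, and every nondegenerate system has exactly
$E$ solutions. No system has more than $E$ isolated solutions.
\end{thm}

This contains the statement proved in \cite[Theorem~2]{ESV}: if Sturmfels'
conjecture holds, then the ideal
$I_{m,n}=\langle\ct{f^1},\dots,\ct{f^{N-1}}\rangle$ of
$\CC[a_{-m+1},\dots,a_{n-1}]$ has degree $E$. Indeed, a zero at infinity of the
constant terms has extreme exponents $-m'$ and $n'$ with $m'+n'\leq N-1$, so it
rescales to a counterexample to the conjecture. We do not prove the conjecture.
In Section~5 we show that nondegeneracy is also necessary for $I_{m,n}$ to have
degree $E$.

The proof in \cite{ESV} builds a singular toric variety, finds a basis of its
Chow ring by shelling the fan, and computes an intersection number with
Worpitzky's identity. Liu \cite{Liu} gave a second proof, which passes to the
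roots of $f$ and counts the solutions of a generic system in those variables.
His deduction is short, but it rests on Bernstein's mixed volume theorem
\cite{Bernstein} and on the volume of the hypersimplex \cite{Stanley}.

We will use no toric varieties, polytopes, or volumes. Rouch\'e's theorem lets
us replace the given equations by
\[
\sum_{i+j=k}a_{-i}^{\,j}\,a_j^{\,i}=0\qquad(2\leq k\leq N-1),
\]
and factoring these in turn produces the Eulerian recurrence. Deforming to
equations that factor is a classical way to prove B\'ezout's theorem, and
continuation is suggested for the present problem at the end of \cite{Liu}. The
class of systems and the role of zeros at infinity come from
\cite[Proposition~4]{ESV}, and our factoring is a concrete counterpart of the
Chow ring identity \cite[Lemma~3]{ESV}. Summing monomials along antidiagonals
is a device familiar from Schmitt and Vogel \cite{SV}. Our contribution is to
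use this particular system to carry out the count.

\section{Preliminaries}

The proof needs one textbook fact about zeros of polynomial maps and one about
permutations.

\subsection{Rouch\'e's theorem}

Let $F=(F_1,\dots,F_s)$ be a polynomial map $\CC^s\to\CC^s$. The multiplicity
of an isolated zero $p$ is $\dim_\CC\mathcal O_p/\langle F\rangle$, where
$\mathcal O_p$ is the local ring at $p$. If $F$ has finitely many zeros, their
multiplicities add up to the degree
$\dim_\CC\CC[x_1,\dots,x_s]/\langle F\rangle$ of the ideal. (For $s=0$ this
number is $1$.)

\begin{thm}[Rouch\'e; see {\cite[\S5]{AGV}} or {\cite[\S5.2]{GH}}]
\label{thm-rouche}
Suppose $F$ has no zero on the boundary of an open ball $B$. Then $F$ has a
finite number $\#(F)$ of zeros in $B$, counted with multiplicity, and
$\#(G)=\#(F)$ for every polynomial map $G$ sufficiently close to $F$ on the
boundary of $B$.
\end{thm}

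In particular, if $F_1=uv$, then
\begin{equation}\label{eq-product}
\#(uv,F_2,\dots,F_s)=\#(u,F_2,\dots,F_s)+\#(v,F_2,\dots,F_s).
\end{equation}
To see this, add a small constant to $v$ so that it vanishes at none of the
zeros of $(u,F_2,\dots,F_s)$ in $B$. The three counts do not change, and at
each zero one of the two factors is now a unit of the local ring.

\subsection{Eulerian numbers}

Say that a permutation has \emph{type $(i,j)$} if it has $i-1$ descents and
$j-1$ ascents. There are $i+j$ places to insert a new largest letter. The $j$
places at the front or within an ascent give type $(i+1,j)$, and the other $i$
places give type $(i,j+1)$. This is the usual Eulerian recurrence
\cite[\S6.2]{GKP}. Every permutation is built in exactly one way by such
insertions from the one-letter permutation, which has type $(1,1)$. Hence $E$
is the total weight of the lattice paths from $(1,1)$ to $(m,n)$ with steps
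\begin{equation}\label{eq-steps}
(i,j)\to(i+1,j)\ \text{ of weight $j$},\qquad
(i,j)\to(i,j+1)\ \text{ of weight $i$},
\end{equation}
where the weight of a path is the product of the weights of its steps.

\section{Proof of the main theorem}

We first solve one system by hand and then deform it.

\begin{proof}[Proof of Theorem~\ref{thm-precise}]
\emph{Step 1: a nondegenerate system with $E$ solutions.}
With $i$ and $j$ ranging over $1\leq i\leq m$ and $1\leq j\leq n$, define a
system $h$ by
\[
h_k=\sum_{i+j=k}a_{-i}^{\,j}\,a_j^{\,i}.
\]
Let $L_{i,j}$ be the space of those $f$ with $a_l=0$ for $-i<l<j$. A term
indexed by $(i',j')$ vanishes on $L_{i,j}$ if $i'<i$ or $j'<j$. So when
$i+j<N$,
\begin{equation}\label{eq-triangular}
h_2=\cdots=h_{i+j-1}=0\quad\text{and}\quad h_{i+j}=a_{-i}^{\,j}\,a_j^{\,i}
\qquad\text{on }L_{i,j}.
\end{equation}
Given a two-sided zero of $h$, take the least $i,j\geq1$ with $a_{-i}\neq0$ and
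$a_j\neq0$. Then \eqref{eq-triangular} forces $i+j=N$. Thus $h$ is
nondegenerate, and $z^{-m}+z^n$ is its only solution.

To find the multiplicity, let $\mu(i,j)$ be the number of solutions of $h$
restricted to $L_{i,j}$. These are defined by the $N-i-j$ equations
$h_{i+j}=\cdots=h_{N-1}=0$ in $N-i-j$ unknowns. We want $\mu(1,1)$, and we know
$\mu(m,n)=1$. For $i+j<N$ the first equation is $a_{-i}^{\,j}a_j^{\,i}=0$.
Setting $a_{-i}=0$ leads to $L_{i+1,j}$ and setting $a_j=0$ leads to
$L_{i,j+1}$, so \eqref{eq-product} gives
\[
\mu(i,j)=j\,\mu(i+1,j)+i\,\mu(i,j+1).
\]
Here $\mu(m+1,j)=\mu(i,n+1)=0$, because $a_{-m}=a_n=1$ cannot vanish. These are
the weights \eqref{eq-steps}, so $\mu(1,1)=E$.

\smallskip
\emph{Step 2: solutions do not escape.}
We claim that all systems near a nondegenerate system $g$ are nondegenerate and
have their solutions in one fixed ball. If not, there are systems
$g^{(\nu)}\to g$ with zeros $f_\nu$ that are either all zeros at infinity, or
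all doubly monic with $\|f_\nu\|\to\infty$. Since $f_\nu$ is two-sided, we can
choose $\xi_\nu>0$ and then $\lambda_\nu>0$ so that the coefficients of
$\lambda_\nu f_\nu(\xi_\nu z)$ satisfy
\[
\max_{l<0}|a_l|=\max_{l>0}|a_l|=1.
\]
Along a subsequence, these rescaled polynomials converge to a two-sided zero of
$g$. The limit has $a_{-m}a_n\neq0$, which excludes the first case. In the
second case the extreme coefficients $\lambda_\nu\xi_\nu^{-m}$ and
$\lambda_\nu\xi_\nu^{n}$ have positive limits, and hence so do $\xi_\nu$ and
$\lambda_\nu$. Then $f_\nu$ converges along the subsequence, a contradiction.

\smallskip
\emph{Step 3: deformation.}
Let $U$ be the set of nondegenerate systems. By Step~2 and
Theorem~\ref{thm-rouche}, $U$ is open and the number of solutions is finite and
locally constant on $U$. The complement of $U$ is the projection of the
constructible set of pairs (system, zero at infinity), so it is constructible
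by Chevalley's theorem \cite[Theorem~3.16]{Harris}. It misses a neighborhood of
$h$, so it lies in a proper algebraic subset of the complex vector space of
systems. Therefore a generic system lies in $U$, and $U$ is dense and
connected. By Step~1, the number of solutions is $E$ throughout $U$.

Finally, given any system, enclose its isolated solutions in small disjoint
balls and perturb it into $U$. Theorem~\ref{thm-rouche} shows that there are at
most $E$ of them.
\end{proof}

\begin{ex}
Take $m=2$, $n=3$, and $f=z^{-2}+az^{-1}+bz+cz^2+z^3$. Then
\[
h=(ab,\ a^2c+b^2,\ a^3+c^2).
\]
Factoring $ab$, and then $a^2c$ on the branch $b=0$, leaves the systems
$(a,b^2,c^2)$, $(b,a^2,c^2)$, and $(b,c,a^3)$. The count is
$4+4+3=11=\brac41$.
\end{ex}

\begin{rmk}
Liu \cite{Liu} writes $f=z^{-m}\prod_{i=1}^N(1+r_iz)$ with $\prod r_i=1$,
without setting $a_0=0$. His expected number is $1/N!$ times the number of
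solutions $r$ of a generic system $P=(P_1,\dots,P_{N-1})$, where $P_k$ is
homogeneous of degree $mk$ and has degree at most $k$ in each $r_i$. The same
proof gives this version. Written in terms of $r$, the system
$H=(a_0,h_2,\dots,h_{N-1})$ has this form. It has $N!\,E$ solutions, since
$\CC[r]$ is free of rank $N!$ over the symmetric polynomials. Every
neighborhood of $H$ contains generic systems, so by Theorem~\ref{thm-rouche} it
suffices to bound the solutions $r$ as $P\to H$.

As in Step~2, choose $\xi>0$ to make the two maxima equal for $f(\xi z)$. Write
$\xi r_i=v_i/u_i$ with $|u_i|^2+|v_i|^2=1$. Then $(u,v)$ is a zero of each
polynomial $(u_1\cdots u_N)^kP_k(v/u)$. Along a subsequence $(u,v)$ converges,
and the limit of $z^{-m}\prod(u_i+v_iz)$ is a nonzero Laurent polynomial with
equal maxima at which $a_0$ and $h$ vanish. It is therefore two-sided, and
Step~1 gives $\prod u_iv_i\neq0$ in the limit. So each $\xi r_i$ has a nonzero
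limit, as does $\xi^N=\prod\xi r_i$, and $r$ converges along the subsequence.
\end{rmk}

\section{Refinement}

Both \cite{ESV} and \cite{Liu} also treat sparse polynomials, and our argument
extends to them. Let $d>1$ divide $N$, and call $f$ \emph{$d$-sparse} if
$a_l=0$ whenever $l\not\equiv n\pmod d$. Let $\brac{N-1}{m-1}_d$ be the number
of circular arrangements of $0,\dots,N-1$ that have $m$ cyclic descents and are
unchanged when $N/d$ is added to every letter modulo $N$. (In \cite{ESV} this
description is credited to Postnikov.)

\begin{thm}[\cite{ESV,Liu}]
Restricted to $d$-sparse polynomials, a generic system has
$\brac{N-1}{m-1}_d$ solutions. If Sturmfels' conjecture holds, so does the
system of constant terms.
\end{thm}

\begin{proof}
Suppose first that $\gcd(m,d)=1$. On $d$-sparse polynomials $g_k$ vanishes
unless $d$ divides $k$, which leaves $N/d-1$ equations in $N/d-1$ unknowns.
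Steps 1--3 apply with $i\equiv m$ and $j\equiv n\pmod d$. They show that the
count for a nondegenerate system is the total weight of the paths to $(m,n)$
from the point $(i_0,d-i_0)$, where $0<i_0<d$ and $i_0\equiv m\pmod d$. The
steps now have length $d$, and their weights are still $j$ and $i$.

The same paths count the arrangements. Place the letters in order around a
circle, and view an arrangement as a closed tour, invariant under rotation by
$2\pi/d$, that moves forward from each letter to the next. Give it type $(i,j)$
if it has $i+j$ letters and $i$ cyclic descents. Such a tour winds $i$ times,
so exactly $i$ of its moves pass over any given new point. To add a new orbit
of $d$ points, we choose the move during which one of them is visited, and
symmetry determines the rest. The $i$ moves that pass over this point give type
$(i,j+d)$, and the other $j$ give type $(i+d,j)$. Every invariant tour on more
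than $d$ letters arises in exactly one way by adding the orbit of its largest
letter, since an orbit is evenly spaced along the tour. On $d$ letters, the
invariant tours are the progressions $0,i,2i,\dots$ with $0<i<d$ and
$\gcd(i,d)=1$, of type $(i,d-i)$. This proves the coprime case, and shows that
$\brac{N-1}{m-1}_d=0$ otherwise.

If $e=\gcd(m,d)>1$, then a $d$-sparse $f$ is a Laurent polynomial in $z^e$. By
Theorem~\ref{thm-precise} for $(m/e,n/e)$, generic $g_2,\dots,g_{N/e-1}$ have
finitely many such solutions. A generic $g_{N/e}$ vanishes at none of them,
because it contains the monomial $a_{-m}^{n/e}a_n^{m/e}=1$. For the constant
terms, the absence of solutions follows from the conjecture for $(m/e,n/e)$.
\end{proof}

\section{Concluding remarks}

In \cite{Liu}, the hypothesis of \cite{ESV} is summarized by saying that
$I_{m,n}$ is zero-dimensional. Under that assumption alone,
Theorem~\ref{thm-precise} gives $\deg I_{m,n}\leq E$. The following converse,
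which is not needed above, says exactly when equality holds.

\begin{thm}
A system with $E$ isolated solutions is nondegenerate.
\end{thm}

\begin{proof}
Let $g$ be such a system. Put $M=N!$ and $c=\prod_{k=2}^{N-1}(M/k)$, and let
$W$ be the space of $(N-2)$-tuples of linear combinations of the monomials of
$\ct{f^M}$. By \eqref{eq-product}, the members $G=(g_k^{M/k})$ and
$(h_k^{M/k})$ of $W$ each have $cE$ isolated solutions. Steps 2 and 3 apply to
$W$, so the members of some nonempty Zariski open set $W^\circ\subset W$ are
nondegenerate and have exactly $cE$ solutions.

At every two-sided $f$, some monomial $(a_{-i}^{\,j}a_j^{\,i})^{M/(i+j)}$ is
nonzero. So the pairs $(f,G')$ with $f$ a two-sided zero of $G'\in W$ form a
vector bundle over the irreducible variety of two-sided polynomials. The pairs
with $G'\in W^\circ$ form a nonempty Zariski open subset, which is therefore
dense in the usual topology.

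Suppose that $f$ is a zero at infinity of $g$, and choose such pairs
$(f_\nu,G_\nu)\to(f,G)$ with $G_\nu\in W^\circ$. Each $f_\nu$ is a rescaling of
a solution of $G_\nu$. These solutions are bounded, since by
Theorem~\ref{thm-rouche} all $cE$ of them eventually lie near the isolated
solutions of $G$. Hence the coefficients of $f_\nu$ satisfy
\[
|a_l|\leq C\,|a_{-m}|^{(n-l)/N}\,|a_n|^{(m+l)/N}\qquad(-m<l<n)
\]
with $C$ independent of $\nu$. As $a_{-m}a_n\to0$, the limit $f$ has at most
one term. This is impossible, because $f$ is two-sided.
\end{proof}

A counterexample to Sturmfels' conjecture for $(m,n)$ would be a zero at
infinity for $(m,n+1)$. So the unconditional statement that $I_{m,n}$ has
degree $\brac{m+n-1}{m-1}$ for all $m$ and $n$ is equivalent to the conjecture.

Liu asks for a bijection between the solutions and the permutations with $m-1$
descents. Our argument does not give one, because the solutions of $h$ all
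coincide. It would be interesting to find a perturbation of $h$ that separates
them into explicit points, one for each sequence of insertions.

\end{document}
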